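\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\VFA}{VFA}
\DeclareMathOperator{\ACFA}{ACFA}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\TV}{\widetilde{\VFA}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Dor--Hrushovski Theorem on Transformal Valued Fields}
\author{Claude}
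\date{Autonomous unpublished manuscript}

\begin{abstract}
Dor and Hrushovski proved that valued fields with an $\omega$-increasing automorphism have a model companion in every characteristic. They described its completions, its algebraic closure operator, and the structure it induces on the residue field and the value group. We give a short proof of their theorem in full.

The main tool is the family of coarsenings of the valuation that are \emph{not} invariant under the automorphism. It replaces the generalized stability theorem, Artin--Schreier theory, the construction of transformal Henselizations, and transformally Archimedean ultrapowers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation and Background}
On a valued field of positive characteristic, the map $x\mapsto x^q$ multiplies values by $q$. Letting $q$ grow leads to automorphisms that expand values faster than any integer. These were introduced by Hrushovski \cite{Hru}. In characteristic zero their model theory was settled by Durhan \cite{Azg}, using the uniqueness of maximal immediate extensions. That uniqueness fails in positive characteristic, and the general case required the long analysis of Dor and Hrushovski \cite{DH}. Together with \cite{Hru}, their theorem identifies the limit theory of algebraically closed valued fields with a Frobenius power.

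\subsection{Main Results}
Fix a characteristic exponent $p$.

\begin{defn}
The models of $\VFA$ are the perfect valued fields $K$ with an automorphism $\sigma$ that preserves $\OO$ and is \emph{$\omega$-increasing}: $\sigma\gamma>n\gamma$ for all $0<\gamma\in\Gamma$ and $n\in\N$.

Such a field is \emph{transformally Henselian} if the following holds for $\sigma$ and for each Frobenius twist $\sigma p^m$, $m\in\Z$. Whenever $f$ is a difference polynomial over $\OO$ and $a\in\OO$ satisfies $vf(a)>0=vf'(a)$, there is a root of $f$ in $a+\MM$.
\end{defn}

\begin{defn}
A model $K$ of $\VFA$ is a model of $\TV$ if:
\begin{enumerate}
\item $K$ is transformally Henselian;
\item its residue field is a model of $\ACFA$;
\item $\Gamma\neq0$, and $\nu\Gamma=\Gamma$ for all nonzero $\nu\in\Z[\sigma]$;
\item every \emph{additive operator}, meaning a nonzero $K$-linear combination of monomials $x^{\sigma^np^m}$ with $n,m\in\N$, maps $K$ onto $K$.
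\end{enumerate}
\end{defn}

We prove the main theorem of \cite{DH}.

\begin{thm}[Dor--Hrushovski]\label{main}
\begin{enumerate}
\item The theory $\TV$ is model complete, and each model of $\VFA$ is contained in one of its models.
\item Any two models of $\TV$ containing an algebraically closed $F\models\VFA$ are elementarily equivalent over $F$. Thus the type of a tuple is determined by the isomorphism type of the field theoretic algebraic closure of the structure it generates.
\item In a model of $\TV$, the residue field $k$ and the value group $\Gamma$ are stably embedded, fully orthogonal and pure. That is, each definable subset of $k^n\times\Gamma^m$ is a finite union of products $X\times Y$, with $X$ definable in the difference field $k$ and $Y$ in the ordered module $\Gamma$. If the set is defined without parameters, $X$ and $Y$ need none.
\item Let $F\subseteq M$ with $F\models\VFA$ and $M\models\TV$. Then $F$ is algebraically closed in $M$ in the sense of model theory exactly when it is an algebraically closed and transformally Henselian field.
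\end{enumerate}
\end{thm}

\textbf{The Method.} The automorphism moves every Archimedean class of $\Gamma$, whereas finitely many field elements involve only finitely many classes. We exploit this three times, by coarsening the valuation along convex subgroups $\Delta$ with $\sigma\Delta\neq\Delta$.
\begin{itemize}
\item The inertia group of a finite extension of a Gauss valuation can jump at only finitely many Archimedean classes. For a $\sigma$-invariant extension it therefore cannot jump at all (Proposition \ref{residual}). This replaces the Artin--Schreier ideals of \cite{DH} and the use of Kuhlmann's stability theorem \cite{Kuh}.
\item Residual transcendence degree is monotone in $\Delta$ and invariant under $\sigma$. In height one it is therefore constant, and this gives a canonical amalgam (Lemma \ref{heightone}). Transformally Archimedean ultrapowers and the rationality of cuts are not needed.
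\item Pulling back by $\sigma$ turns a valuation that is invariant modulo $\sigma\Delta$ into one that is invariant modulo $\Delta$. So valuations extend along difference field extensions (Lemma \ref{extend}), which permits induction on the height.
\end{itemize}
No transformal Henselization is constructed. The characteristic matters only in the bookkeeping of exponents in Section \ref{sec:one}. We do not reprove the further structure theory of \cite{DH}, some of which is stronger than Theorem \ref{main} requires.

\textbf{The Debt to Dor and Hrushovski.} No result of \cite{DH} is assumed, but several of its ideas are kept and reproved. They are the reduction to finite $\sigma$-invariant extensions, fields of representatives, induction on the height, and the shift argument of Proposition \ref{generic}. Lemmas \ref{hensel} and \ref{roots} are essentially theirs, with Lemma \ref{hensel}(3) going back to \cite{Hru}. Proposition \ref{stable} is their transformal version of Kaplansky's argument \cite{Kap}, arranged to work in every height at once. The descent through finitely many radii in Proposition \ref{talg} follows a remark in their last section.

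\textbf{Previous Work.} Canonical amalgamation of real valued fields is due to Poineau \cite{Poi}; see also \cite{BY}. The uniqueness of Gauss amalgams is familiar from stable domination \cite{HHM}, and Lemma \ref{coheir} is a standard coheir argument. The later paper \cite{DHa} builds on \cite{DH}, while the amalgamation and elimination theorems of \cite{DGM,Ram} are in residue characteristic zero. We know of no other proof of Theorem \ref{main} in positive characteristic.

\subsection{A Working Example}
The equation $x^\sigma-x=t^{-1}$ is a test case in \cite{DH}. Let $A$ be the algebraic closure of $k\gen t$ in a Hahn field, where $vt=1$, and let $b=\sum_{n\geq1}t^{-\sigma^{-n}}$. The extension $A(b)/A$ is immediate. Now coarsen the valuation by any nonzero proper convex subgroup $\Delta$. A sufficiently long truncation $b_n\in A$ makes $b-b_n$ a unit with transcendental residue. So $A(b)$ has become a Gauss extension, and it has an obvious amalgam with a second copy $A(b')$, in which $v(b-b')\in\Delta$. Letting $\Delta$ shrink gives an invariant amalgam with $v(b-b')=0$. Its residue field is larger than that of either factor, which is why Lemma \ref{extend} will be needed.

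\subsection{Prerequisites}
We use textbook valuation theory \cite{EP}, including the following. Extensions of a valuation to a normal field extension are conjugate, and the decomposition group maps onto the automorphism group of the residue extension. The completion of an algebraically closed field is algebraically closed. If $w$ is a coarsening of $v$, the $w$-residue field of the $v$-Henselization is the Henselization of the $w$-residue field. Beyond this we use only the following classical results.

\begin{fact}\label{valfacts}
\begin{enumerate}
\item \cite{Rob} A nontrivially valued algebraically closed field is existentially closed in each of its valued field extensions.
\item \cite{Kap} An algebraically closed valued field has a maximal immediate extension, unique up to isomorphism. It is algebraically closed and spherically complete.
\item \cite{Baur}, \cite[Proposition 12.1]{HHM} In a valued extension of a spherically complete field $A$, each finite dimensional $A$-subspace has a basis $(q_j)$ with $v(\sum a_jq_j)=\min v(a_jq_j)$ for all $a_j\in A$.
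\end{enumerate}
\end{fact}

\begin{fact}\label{difffacts}
\begin{enumerate}
\item \cite[\S1]{CH} Each difference field embeds in a model of $\ACFA$. Over such a model, a difference polynomial with at least two monomials has a nonzero root. If $F$ is an algebraically closed difference subfield of a $\kappa^+$-saturated model, then every difference field extension of $F$ of size at most $\kappa$ embeds in that model over $F$.
\item \cite{Bab}, \cite[\S2]{CH} Suppose that a perfect inversive difference field $E$ has no nontrivial finite $\sigma$-invariant Galois extension. Then all extensions of $\sigma$ to the algebraic closure are conjugate over $E$.
\end{enumerate}
\end{fact}

\subsection{Organization of the Paper}
Section \ref{sec:val} contains two general lemmas. Section \ref{sec:one} treats equations in one variable. Section \ref{sec:finite} excludes finite $\sigma$-invariant extensions in the cases we need. Section \ref{sec:amalg} proves amalgamation, and Section \ref{sec:mc} deduces Theorem \ref{main}.

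\subsection{Conventions and Notation}
Difference fields are perfect and inversive, and $A\gen b$ is the one generated by $b$ over $A$. Extensions and embeddings of models of $\VFA$ are taken in the category of such models unless we say otherwise. We write $K^a$ for the algebraic closure and $K^h$ for the Henselization.

Put $\tG_K=\Gamma_K\otimes\Q(\sigma)$, an ordered vector space over $\Q(\sigma)$. Elements whose values are linearly independent over $\tG_A$ are transformally independent over $A$. Hence a transformally algebraic extension of $A$ does not enlarge $\tG_A$. If $b$ is transformally algebraic over $A$, then $A\gen b$ has finite transcendence degree over $A$.

Every Archimedean class of $\tG_K$ meets $\Gamma_K$, so we identify the convex subgroups of the two groups. For a convex subgroup $\Delta$, the coarsened valuation is $v_\Delta$ and its residue field is $K_\Delta$. The same notation is used for subfields. If $\sigma\Delta=\Delta$, then $(K,v_\Delta)$ and $K_\Delta$ are models of $\VFA$. Conversely, composing two $\omega$-increasing valuations gives another.

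The \emph{height} of $K$ is the number of nonzero $\sigma$-invariant convex subgroups. It is at most $\dim\tG_K$, so it is finite when $K$ is transformally algebraic over a finitely generated difference field. In height one, for each nonzero proper convex $\Delta$, the groups $\sigma^n\Delta$ ($n\in\Z$) have union $\tG_K$ and intersection $0$.

\section{Valued Fields}\label{sec:val}

\begin{lem}\label{enlarge}
Let $K\models\VFA$. Let $l\supseteq k_K$ be an algebraically closed difference field, and let $\Gamma'\supseteq\Gamma_K$ be a divisible ordered group with an $\omega$-increasing extension of $\sigma$. Then $K$ has an algebraically closed, spherically complete extension with residue field $l$ and value group $\Gamma'$.
\end{lem}

\begin{proof}
Adjoin elements $x$ whose residues form a transcendence basis of $l/k_K$, and elements $t$ whose values form a $\Q$-basis of $\Gamma'/\Q\Gamma_K$. Let $K'$ be a maximal immediate extension of $K(x,t)^a$, and identify its residue field with $l$. Extend $\sigma$ to a valued field embedding $K(x,t)\to K'$ by sending $x,t$ to elements with residues $\sigma\bar x$ and values $\sigma vt$. Extend this to $K(x,t)^a$. After adjusting by the decomposition group, it induces $\sigma$ on $l$. Now $K'$ is a maximal immediate extension of both the domain and the image, so Fact \ref{valfacts}(2) gives an automorphism of $K'$.
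\end{proof}

The next lemma does not involve $\sigma$. Let $P,Q$ be subfields of a valued field, both containing an algebraically closed field $A$. Say that $P/Q$ is \emph{finitely satisfiable in $A$} if every quantifier free formula over $Q$ with a solution in $P$ has a solution in $A$.

\begin{lem}\label{coheir}
\begin{enumerate}
\item If $P/Q$ is finitely satisfiable in $A$, then so is $P^a/Q^a$. In that case each valued field automorphism of $Q^a$ over $A$ extends to one of $P^aQ^a$ over $P^a$.
\item If $A$ is nontrivially valued and the residues of a tuple $x$ are algebraically independent over $k_P$, then $P/A(x)$ is finitely satisfiable in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The hypothesis means that there is an embedding $\theta$ of $PQ$ in an ultrapower $(Q^a)^*$ which fixes $Q$ and takes $P$ into $A^*$. Extend $\theta$ to $(PQ)^a$. It takes $P^a$ into $A^*$ and restricts to an automorphism $h$ of $Q^a$ over $Q$. Since $h^*$ fixes $A^*$, the embedding $(h^*)^{-1}\theta$ proves the first assertion. If $g$ is an automorphism of $Q^a$ over $A$, a quantifier free formula $\varphi(y,q)\wedge\neg\varphi(y,gq)$ has no solution in $A$, hence none in $P^a$. This is the second assertion.

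(2) The value of a polynomial in $x$ over $P$ is the least value of a coefficient. So on $P$, each quantifier free formula over $A(x)$ is equivalent to one over $A$. Apply Fact \ref{valfacts}(1).
\end{proof}

\section{Equations in One Variable}\label{sec:one}

\subsection{Exponents}
A difference polynomial has exponents in the well ordered semiring $\N[\sigma]$. Write $f(x+y)=\sum_\mu f_\mu(x)y^\mu$ and $f'=f_1$. A \emph{digit} is an exponent $\sigma^np^m$ with $n,m\in\N$. Distinct digits differ by a factor of at least $2$. Each exponent is uniquely a sum of digits, with multiplicities less than $p$ if $p>1$. Write $\mu\preceq\nu$ if no digit has greater multiplicity in $\mu$ than in $\nu$. We have $(f_\mu)_{\nu-\mu}=\binom\nu\mu f_\nu$, and by Lucas' theorem $\binom\nu\mu$ is a nonzero element of the prime field when $\mu\preceq\nu$.

A \emph{twisted polynomial} is a difference polynomial for one of the twists $\sigma p^{-m}$, $m\geq0$. If $\pi$ is the least digit occurring in the exponents of a difference polynomial $f$, then $f_\pi\neq0$, and $f(x)^{1/\pi}$ is a twisted polynomial with derivative $f_\pi(x)^{1/\pi}$.

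For nonconstant $f$ put $\Psi_a(\gamma)=\min_{\mu>0}(vf_\mu(a)+\mu\gamma)$. This is an increasing bijection of $\tG$. If $vt=\gamma$, then $\Psi_a(\gamma)$ is the least value of a nonconstant coefficient of $f(a+tx)$. Therefore
\begin{equation}\label{ball}
v(b-a)\geq\gamma\quad\Longrightarrow\quad v(f(b)-f(a))\geq\Psi_a(\gamma)=\Psi_b(\gamma).
\end{equation}

\subsection{Hensel Lifting}
Let $f$ be a twisted polynomial over $\OO$ with $vf'(a)=0$. By the Taylor expansion, $v(f(y)-f(z))=v(y-z)$ for $y,z\in a+\MM$. So Hensel lifts are unique, in any extension. If $f$ has reduction of degree one, the same identity holds on all of $\OO$.

A \emph{field of representatives} is a difference subfield of $\OO$ that maps onto the residue field.

\begin{lem}\label{hensel}
\begin{enumerate}
\item An element transformally algebraic over a difference field $F$ is a root of a twisted polynomial $f$ over $F$ at which $f'$ does not vanish.
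\item In a transformally Henselian field, each trivially valued difference subfield lies in a field of representatives.
\item A complete, algebraically closed model of $\VFA$ of height at most one is transformally Henselian.
\item Let $K$ be transformally Henselian. Then so are $(K,v_\Delta)$ and $K_\Delta$ for invariant $\Delta$, and $K$ is transformally algebraically closed in its completion.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a nonzero difference polynomial $g$ of least degree vanishing at the element, and let $\pi$ be the least digit occurring in it. Then $g_\pi$ does not vanish there, so $f=g^{1/\pi}$ works.

(2) Let $F$ be a maximal trivially valued difference subfield, and suppose that a residue $\alpha$ is not represented in $F$. If $\alpha$ is transformally transcendental over $F$, let $a$ be any lift. Otherwise use (1) to find a lift $a$ transformally algebraic over $F$. In both cases $F\gen a$ is trivially valued, a contradiction.

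(3) Write $f(x)=G(x,x^\tau,\dots,x^{\tau^n})$ for a twist $\tau$, and suppose $vf(a_0)>0=vf'(a_0)$. Let $a_{j+1}$ be the root in $a_0+\MM$ of the ordinary polynomial $G(X,a_j^\tau,\dots,a_j^{\tau^n})$. Then
\[
v(a_{j+2}-a_{j+1})=vf(a_{j+1})\geq\tau\, v(a_{j+1}-a_j).
\]
So the sequence converges, and its limit is a root of $f$.

(4) For $K_\Delta$, lift the polynomial to $\OO$. For the other assertions, let $e=f(a)/f'(a)\neq0$ and suppose that $vf_\mu(a)+\mu\,ve>vf(a)$ for all $\mu>1$. Then $f(a+ey)/f(a)$ has reduction $1+y$. So in any extension $f$ has exactly one root in $a+e\OO$, and that root lies in $K$. The inequalities hold if $f,a$ satisfy the hypothesis of Hensel's lemma for $v_\Delta$. They also hold if $a\in K$ is close enough to a point $b\in\widehat K\setminus K$ with $f(b)=0\neq f'(b)$, and then $ve=v(b-a)$. By (1), no such $b$ is transformally algebraic over $K$.
\end{proof}

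\begin{lem}\label{roots}
Let $K\models\VFA$ be spherically complete, with $k\models\ACFA$ and $\Gamma=\tG\neq0$. Then $K\models\TV$. Moreover, $x^\nu=t$ is solvable in $K^\times$ for all $t\in K^\times$ and $0\neq\nu\in\Z[\sigma]$.
\end{lem}

\begin{proof}
Let $f$ be a nonconstant twisted polynomial. For $a$ with $f(a)\neq0$, define $\gamma_a$ by $\Psi_a(\gamma_a)=vf(a)$, and let $B_a$ be the closed ball of radius $\gamma_a$ around $a$. We claim that $B_a$ contains a root of $f$. Suppose not. By \eqref{ball}, $b\in B_a$ implies $B_b\subseteq B_a$. By spherical completeness and Zorn's lemma we may therefore assume that $B_a$ is minimal among these balls. If $vs=\gamma_a$, then $f(a+sx)/f(a)$ has nonconstant reduction, which has a root in $k$. This gives $b\in B_a$ with $vf(b)>vf(a)$. Then $\gamma_b>\gamma_a$, a contradiction.

In particular additive operators are onto. If $f$ is integral with nonzero reduction and $0<vf(a)<\infty$, then $\Psi_a(0)=0$, so $\gamma_a>0$. Hence residual roots lift, and $K\models\TV$. Finally, after rescaling $x$ we may assume $vt=0$. Write $\nu=\nu_+-\nu_-$ with $\nu_\pm\in\N[\sigma]$, and lift a nonzero residual root of $x^{\nu_+}-tx^{\nu_-}$.
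\end{proof}

By Lemmas \ref{enlarge} and \ref{roots}, every model of $\VFA$ has an algebraically closed, spherically complete extension that is a model of $\TV$.

\subsection{Immediate Extensions}
A \emph{pseudo-Cauchy sequence} is a sequence $(a_i)$, indexed by a limit ordinal, with $v(a_j-a_i)=\gamma_i$ for $i<j$ and with $(\gamma_i)$ strictly increasing. A \emph{limit} is an element $c$ with $v(c-a_i)=\gamma_i$ for all $i$. Call a nonzero difference polynomial $f$ \emph{stable} along the sequence if, for some $i$,
\[
vf(a_i)<vf_\mu(a_i)+\mu\gamma_i\qquad\text{for all }\mu>0.
\]
By \eqref{ball} this then holds for all larger $i$, and $vf(c)=vf(a_i)<\infty$ for every limit $c$ in every extension.

\begin{prop}\label{stable}
Let $K$ be transformally Henselian, with all additive operators onto. Then every nonzero difference polynomial over $K$ is stable along each pseudo-Cauchy sequence in $K$ that has no limit in $K$.
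\end{prop}

\begin{proof}
Suppose that $f$ is not stable. Replacing $f$ by the last nonzero unstable $f_\mu$, we may assume that $f_\mu$ is stable for every $\mu$ in $I=\{\mu>0:f_\mu\neq0\}$. Passing to a tail, $vf_\mu(a_i)$ is independent of $i$. Consider the lines $\ell_\mu(\gamma)=vf_\mu(a_i)+\mu\gamma$ on $\tG$. On a further tail, their values at $\gamma_i$ are distinct and their order is independent of $i$. Let $\ell_\rho$ be the lowest. If $0\neq\mu\prec\nu\in I$, then $\mu\in I$, and the stability of $f_\mu$ gives
\begin{equation}\label{digits}
\ell_\mu(\gamma_i)<\ell_\nu(\gamma_i).
\end{equation}
In particular $\rho$ is a digit. For $i<j$ we have $v(f(a_j)-f(a_i))=\ell_\rho(\gamma_i)$, while instability gives $vf(a_j)\geq\ell_\rho(\gamma_j)$. Hence $vf(a_i)=\ell_\rho(\gamma_i)$.

Let $C$ be the downward closure of $\{\gamma_i\}$ in $\tG$. Put $D=\ell_\rho(C)$ and $J=\{\mu\in I:\ell_\mu(C)=D\}$. By \eqref{digits}, $J$ contains the digits of its elements. Passing to a tail once more, $\ell_\mu(\gamma_0)$ lies above $D$ for $\mu\in I\setminus J$. So the truncation
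\[
g(x)=f(a_0)+\sum_{\mu\in J}f_\mu(a_0)(x-a_0)^\mu
\]
also satisfies $vg(a_i)=\ell_\rho(\gamma_i)$. We shall find $r\in K$ with $vg(a_i)=\ell_\rho(v(a_i-r))$ for all $i$. Such an $r$ is a limit, which is a contradiction.

\emph{Case 1: for some $\mu,\nu\in J$ with $\nu\geq2\mu$, the lines $\ell_\mu,\ell_\nu$ cross at a point $\alpha\in C$.} We claim that $\rho=\min J$. Otherwise $\pi=\min J$ is a digit with $\rho\geq2\pi$, and $\ell_\rho,\ell_\pi$ cross at a point $\beta$ above $C$. The homotheties $\ell_\rho^{-1}\ell_\pi$ and $\ell_\mu^{-1}\ell_\nu$ both preserve $C$. The first has center $\beta$ and ratio at most $\frac12$, so $\frac12(\alpha+\beta)\in C$. The second has center $\alpha$ and ratio at least $2$, so $\beta\in C$. This is absurd.

Thus $\rho$ is the least digit occurring in $J$. Take $t\in K$ with $vt=\gamma_0$. Then
\[
h(y)=\left(\frac{g(a_0+ty)}{f_\rho(a_0)\,t^\rho}\right)^{1/\rho}
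\]
is a twisted polynomial over $\OO$ whose reduction has degree one. It has a root $y_0\in\OO$, and $vh(y)=v(y-y_0)$ on $\OO$. Take $r=a_0+ty_0$.

\emph{Case 2: there is no such crossing in $C$.} Suppose that $\nu\in J$ is not a digit, and let $\pi$ be its least digit. Then $\nu\geq2\pi$, and by \eqref{digits} the lines $\ell_\pi,\ell_\nu$ cross in $C$. So all elements of $J$ are digits. Consequently $\ell_\rho$ is strictly the lowest of their lines throughout $C$, and $g$ is an additive operator plus a constant. Let $r\in K$ be a root of $g$, so that $g(a_i)=\sum_{\mu\in J}f_\mu(a_0)(a_i-r)^\mu$. As $vg(a_i)\in D$, we must have $v(a_i-r)\in C$. Hence $vg(a_i)=\ell_\rho(v(a_i-r))$.
\end{proof}

\begin{cor}\label{best}
Let $K\models\TV$, and let $b\notin K$ be transformally algebraic over $K$. Then there are $a,t\in K$ such that $(b-a)/t$ is a unit with residue outside $k_K$. In particular $K$ is algebraically closed.
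\end{cor}

\begin{proof}
If $v(b-a)$ had no maximum for $a\in K$, then $b$ would be a limit of a pseudo-Cauchy sequence with no limit in $K$. By Proposition \ref{stable}, $b$ would be transformally transcendental. So choose $a$ attaining the maximum, and $t$ with $vt=v(b-a)\in\tG_K=\Gamma_K$. For the last assertion, $\sigma$ extends to $K^a$ by Lemma \ref{enlarge}, and $k_K$ is algebraically closed.
\end{proof}

\section{Finite $\sigma$-Invariant Extensions}\label{sec:finite}

Call a model $E$ of $\VFA$ \emph{rigid} if $E^h$ has no nontrivial finite $\sigma$-invariant Galois extension. An embedding of $E$ in an algebraically closed model of $\VFA$ extends uniquely to $E^h$, and the Galois group of $E^h$ preserves the valuation. So if $E$ is rigid, Fact \ref{difffacts}(2) shows that the embedding extends to $E^a$, whichever extension of $\sigma$ is given there.

\subsection{Extending the Residue Field}

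\begin{prop}\label{residual}
Let $A\models\VFA$ be algebraically closed, with a field of representatives $k$. In some extension of $A$, let $l\supseteq k$ be a trivially valued, algebraically closed difference field. Then the compositum $Al$ is determined up to isomorphism by $A$ and the difference field extension $l/k$. It has residue field $l$ and is rigid.
\end{prop}

\begin{proof}
For $a_i\in A$ and $k$-linearly independent $e_i\in l$, taking residues shows that
\begin{equation}\label{gauss}
v\Big(\sum a_ie_i\Big)=\min va_i.
\end{equation}
This proves everything except rigidity, and shows that the value group is $\Gamma_A$.

Let $E=(Al)^h$, and let $E'=E(e)$ be a finite $\sigma$-invariant Galois extension with group $G$. Consider the convex subgroups $\Delta$ of $\Gamma_A$ such that $G$ acts trivially on $E'_\Delta$. The zero subgroup is one, since $l$ is algebraically closed. The family is closed under unions and under $\sigma^{\pm1}$. So it has a largest member $\Delta$, and $\sigma\Delta=\Delta$.

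Choose an algebraically closed field $k\subseteq A_0\subseteq A$, of finite transcendence degree over $k$, such that the finite set $Ge$ is algebraic over $A_0l$. We do not ask that $A_0$ be $\sigma$-invariant. The field $L=A_0l(Ge)$ is stable under $G$, its value group $\Gamma_0=\Gamma_{A_0}$ has finite rank, and $E'=(AL)^h$. If $\Gamma_0\subseteq\Delta$, then $v_\Delta$ is trivial on $L$. In that case $G$ fixes $e$, and we are done.

Otherwise let $\gamma$ be a positive element of $\Gamma_0\setminus\Delta$ in the smallest Archimedean class. Let $\Delta'$ be the convex subgroup generated by $\sigma^{-1}\gamma$. Then $\Delta'\supsetneq\Delta$, but $w=v_{\Delta'}$ agrees with $v_\Delta$ on $L$ and is nontrivial on $A_0$. By maximality of $\Delta$, some $g\in G$ acts nontrivially on $E'_{\Delta'}$. This field is the Henselization of $(AL)_{\Delta'}$, so there is $z\in AL$ with
\[
wz\geq0,\qquad w(gz-z)=0.
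\]
Write $z=R(a)$, with $a$ a tuple from $A$ and $R$ a rational function over $L$. Since $gz=(gR)(a)$, the display is a quantifier free condition on $a$ over $(L,w)$.

Let $x$ be a transcendence basis of $l/k$. By \eqref{gauss}, the $w$-residues of $x$ are algebraically independent over $A_{\Delta'}$. As $L\subseteq A_0(x)^a$, Lemma \ref{coheir} lets us replace $a$ by a tuple from $A_0$. Then $z\in L$, so $g$ acts nontrivially on $L_{\Delta'}=L_\Delta$. This contradicts the choice of $\Delta$.
\end{proof}

\subsection{Generic Extensions}

\begin{prop}\label{generic}
Let $A\models\VFA$ be algebraically closed, and let $c$ lie in an extension. Assume one of the following.
\begin{enumerate}
\item The element $c$ is a limit of a pseudo-Cauchy sequence $(a_i)$ in $A$, along which all nonzero difference polynomials over $A$ are stable.
\item The field $A$ is spherically complete, and $c$ is a finite tuple whose values are linearly independent over $\tG_A$.
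\end{enumerate}
Then $A\gen c$ has residue field $k_A$ and is rigid. Its isomorphism type over $A$ is determined by $(a_i)$ in the first case, and by the ordering of the module $\Gamma_A+\Z[\sigma^{\pm1}]vc$ in the second.
\end{prop}

\begin{proof}
In case (1), $f(c)/f(a_i)\in1+\MM$ for each nonzero $f$ and all large $i$. In case (2), distinct monomials in the $\sigma^nc$ have distinct values modulo $\Gamma_A$. In both cases $c$ is transformally independent over $A$, and only rigidity remains to be proved. Put
\[
P=A(\sigma^nc:n>0)^a,\qquad Q=A(\sigma^nc:n\leq0)^a.
\]
We claim that each valued field automorphism $g$ of $Q$ over $A(\sigma^nc:n\leq0)$ extends to one of $PQ$ over $P$.

In case (1), take finitely many polynomials over $A$ in the $\sigma^nc$. After a shift by a power of $\sigma$, they are stable difference polynomials. By the Taylor expansion, for large $i$ their values are unchanged when $\sigma^nc$ is replaced by $\sigma^na_i$ for all $n>0$. So Lemma \ref{coheir}(1) applies.

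In case (2), we have $k_Q=k_A$ and $\Gamma_P\cap\Gamma_Q=\Gamma_A$. By Fact \ref{valfacts}(3), each element of the ring $P\otimes_AQ$ is a sum $\sum p_jq_j$ in which the $vq_j$ are distinct modulo $\Gamma_A$, and hence modulo $\Gamma_P$. Its value is $\min v(p_jq_j)$. Since $v(gq_j)=vq_j$, the map $1\otimes g$ preserves values. The claim follows.

Now let $E=A\gen c^h$, and let $E'=E(e)$ be a finite $\sigma$-invariant Galois extension. Each $\sigma^ne$ also generates $E'$. This element lies in $P$ for $n\gg0$ and in $Q$ for $n\ll0$. Given $g\in\Gal(E^a/E)$, the claim provides $g'\in\Gal(E^a/E)$ that agrees with $g$ on $Q$ and is trivial on $P$. On $E'$, then, $g'$ is both equal to $g$ and trivial. So $E'=E$.
\end{proof}

\section{The Amalgamation Property}\label{sec:amalg}

\begin{thm}\label{amalg}
Let $B\supseteq A\subseteq C$ be algebraically closed models of $\VFA$, with $\tdeg(B/A)$ finite.
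\begin{enumerate}
\item The fields $B$ and $C$ embed over $A$ in a common extension.
\item If $C=B\neq A$, and $A$ is transformally Henselian of finite height, then the two embeddings can be chosen to have different images.
\end{enumerate}
\end{thm}

\textbf{Informal Idea.} In height one, we amalgamate for each non-invariant coarsening and pass to the limit, as in the working example. In general we amalgamate the top layer of the valuation in this way and the rest by induction. The resulting residue field may be too large, so we first show how to extend a valuation to it.

Both steps take a limit in the following group. Let $\Gamma$ be an ordered $\Q(\sigma)$-vector space of height one, and put $\widehat\Gamma=\varprojlim\Gamma/\Delta$, over the nonzero convex subgroups $\Delta$. This is a divisible ordered group containing $\Gamma$, and $\sigma$ acts on it. Each positive element lies between $\gamma/2$ and $2\gamma$ for some $\gamma\in\Gamma$, so the action is $\omega$-increasing.

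\subsection{Extending the Valuation}

\begin{lem}\label{extend}
Let $F\models\VFA$ be algebraically closed and of finite height. Let $R$ be a difference field of finite transcendence degree over $F$. Then some extension of the valuation makes $R$ a model of $\VFA$.
\end{lem}

\begin{proof}
Height zero is trivial. Given the case of height one, we can extend the coarsening of height one to $R$, treat the residue extension by induction, and compose. So assume that $\Gamma=\tG_F$ has height one.

Let $b$ be a finite tuple from $R$ containing a transcendence basis over $F$. Put $L=F(b)$ and $L'=F(b,\sigma b)$, so that $L'$ is finite over both $L$ and $\sigma L$. By compactness, it suffices to find, for each such $b$, an extension of $F$ that contains the field $L'$ and whose automorphism extends $\sigma\colon L\to\sigma L$.

We construct a nonzero proper convex subgroup $\Delta_0$, and valuations $u_n\colon L'^\times\to\Gamma/\Delta_n$ extending $v_{\Delta_n}$, where $\Delta_n=\sigma^{-n}\Delta_0$. Each $u_{n+1}$ will refine $u_n$, and
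\begin{equation}\label{approx}
u_n(\sigma y)\equiv\sigma u_n(y)\pmod{\sigma\Delta_n}\qquad(y\in L^\times).
\end{equation}

Choose an algebraically closed subfield $F_0\subseteq F$, of finite absolute transcendence degree, over which $F$ and $L_0=F_0(b,\sigma b)$ are linearly disjoint. Its value group has finite rank, so it lies in a nonzero proper convex subgroup $\Delta_0$. For $a_i\in F$ and linearly independent $e_i\in L_0$, set $u_0(\sum a_ie_i)=\min v_{\Delta_0}(a_i)$. This defines a valuation on $L'$, because $F_{\Delta_0}\otimes_{F_0}L_0$ is a domain. Each element of $F[b]$ is a combination of $F$-linearly independent monomials in $b$, and $\sigma$ carries these to $F$-linearly independent monomials in $\sigma b$. So \eqref{approx} holds for $n=0$.

Given $u_n$, put $u_{n+1}(y)=\sigma^{-1}u_n(\sigma y)$ for $y\in L^\times$. By \eqref{approx}, this refines $u_n|_L$. Extend it to a refinement of $u_n$ on $L'$, by extending the valuation it induces on the residue field of $u_n|_L$. Modulo $\Delta_n=\sigma\Delta_{n+1}$ we have $u_{n+1}(\sigma y)\equiv u_n(\sigma y)=\sigma u_{n+1}(y)$. This is \eqref{approx} for $n+1$.

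The limit $u\colon L'^\times\to\widehat\Gamma$ extends $v$, and $u(\sigma y)=\sigma u(y)$ for $y\in L^\times$. Thus $\sigma\colon L\to\sigma L$ is an isomorphism of valued fields. It extends to a valued field automorphism of $L'^a$. This acts on values as $\sigma$ does on $\widehat\Gamma$, so it is $\omega$-increasing.
\end{proof}

\subsection{Height One}

\begin{lem}\label{heightone}
In the setting of Theorem \ref{amalg}, suppose that $C$ has height one and $A$ is nontrivially valued. Then $B$ and $C$ have a common extension over $A$ in which $B\cap C$ lies in the topological closure of $A$.
\end{lem}

\begin{proof}
Put $\Gamma=\tG_C\supseteq\tG_A=\tG_B$. Below, $\Delta$ and $\Delta'$ are nonzero proper convex subgroups of $\Gamma$.

\textbf{Step 1: a dense Gauss extension.} Let $n(\Delta)=\tdeg(B_\Delta/A_\Delta)$, which is finite. A tuple with algebraically independent residues generates a Gauss extension, and so keeps this property under coarsening. Hence $n(\Delta)$ is nondecreasing in $\Delta$. Also $n(\sigma\Delta)=n(\Delta)$. As the height is one, $n(\Delta)$ is constant.

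Fix $\Delta$, and lift a transcendence basis of $B_\Delta/A_\Delta$ to a tuple $x$ in $B$. Put $B_0=A(x)^a$. For every $\Delta'\supseteq\Delta$, the residues of $x$ form a transcendence basis of $B_{\Delta'}/A_{\Delta'}$, so $(B_0)_{\Delta'}=B_{\Delta'}$. Therefore $B_0$ is dense in $B$.

\textbf{Step 2: the amalgam for $v_\Delta$.} We claim that there is exactly one valuation
\[
u_\Delta\colon B\otimes_AC\to\Gamma/\Delta\cup\{\infty\}
\]
which extends $v_\Delta$ on both factors and makes $B_\Delta$ and $C_\Delta$ algebraically independent over $A_\Delta$. Here nonzero elements of the ring may have value $\infty$. The independence condition says that $u_\Delta$ is the Gauss valuation on $C[x]$.

For existence, give $C(x)$ the Gauss extension of $v_\Delta$, and embed $(B_0,v_\Delta)$ in $C(x)^a$. By density this extends to an embedding of $B$ in the completion of $C(x)^a$. Pull back the valuation.

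For uniqueness, let $u,u'$ be two such valuations. The fraction field of $B_0\otimes_AC$ is normal over $C(x)$. So on this field $u'=u\circ(g\otimes1)$, for some automorphism $g$ of $B_0$ over $A(x)$. Since $u$ and $u'$ agree on $B_0$, the map $g$ preserves its valuation. By Lemma \ref{coheir}, $g\otimes1$ preserves $u$. Thus $u=u'$ on $B_0\otimes_AC$, and by density on $B\otimes_AC$.

\textbf{Step 3: the limit.} By uniqueness, $u_{\sigma\Delta}(\sigma z)=\sigma u_\Delta(z)$. Likewise $u_\Delta$ coarsens to $u_{\Delta'}$ for $\Delta'\supseteq\Delta$, because the same $x$ serves for $\Delta'$. So the $u_\Delta$ define a valuation $u\colon B\otimes_AC\to\widehat\Gamma\cup\{\infty\}$ that commutes with $\sigma$ and extends $v$ on both factors. The fraction field of the quotient by $u^{-1}(\infty)$ is the required extension. If $b\in B\cap C$, then for all large $\Delta$ its $v_\Delta$-residue lies in $B_\Delta\cap C_\Delta=A_\Delta$. So $b$ is in the closure of $A$.
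\end{proof}

\subsection{Proof of Theorem \ref{amalg}}
(1) By compactness we may assume that $A$ and $C$ are algebraic closures of finitely generated difference fields. It therefore suffices to treat $C$ of finite height, and we use induction on that height. In height zero, take the fraction field of $B\otimes_AC$.

Otherwise let $\Delta$ be the largest proper invariant convex subgroup of $\tG_C$, and put $w=v_\Delta$. By induction, $B_\Delta$ and $C_\Delta$ embed over $A_\Delta$ in a model $l$ of $\VFA$. Take $l$ to be the algebraic closure of their compositum, so that it has finite height.

Work for the moment with $w$ alone. By Lemma \ref{enlarge}, $B$ and $C$ have algebraically closed, spherically complete extensions $B^*$ and $C^*$, with residue field $l$ and unchanged value groups. Both contain the completion $\widehat A$, which is $A$ itself if $w$ is trivial on $A$. All three fields are transformally Henselian, by Lemma \ref{hensel}(3). Extend a field of representatives of $\widehat A$ to fields of representatives of $B^*$ and $C^*$, and identify both with $l$ by the residue maps. By Proposition \ref{residual}, we may regard $A^*=(\widehat Al)^a$ as a common subfield of $B^*$ and $C^*$. Put $B'=(BA^*)^a\subseteq B^*$.

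If $w$ is trivial on $A$, then $B'=A^*=l$, and we let $N=C^*$. Otherwise let $N$ be the compositum of $B'$ and $C^*$ over $A^*$ given by Lemma \ref{heightone}. In either case, the residue field of $(N,w)$ has finite transcendence degree over $l$. Extend the valuation of $l$ to it by Lemma \ref{extend}, and compose with $w$. The result restricts to the original valuations of $B$ and $C$.

(2) Follow the same induction, the case of height zero being clear. By Lemma \ref{hensel}(4), $A_\Delta$ and $(A,w)$ are transformally Henselian. If $B_\Delta\neq A_\Delta$, choose $l$ so that the two copies of $B_\Delta$ differ. Then the two copies of $B$ differ as well. If $B_\Delta=A_\Delta$, then $l=A_\Delta$ and $A^*=\widehat A$. Should the two copies of $B$ coincide, they would lie in $B'\cap C^*$, which is $\widehat A$ by Lemma \ref{heightone}. Lemma \ref{hensel}(4) would then give $B=A$. \qed

\section{The Model Companion}\label{sec:mc}

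\subsection{The Embedding Theorem}

\begin{thm}\label{embed}
Let $M\models\TV$, and let $A\subseteq M$ be an algebraically closed model of $\VFA$. Then every extension $B$ of $A$ embeds over $A$ in an elementary extension of $M$.
\end{thm}

In the next two statements, $M\models\TV$ is $\kappa^+$-saturated, \emph{small} means of size at most $\kappa$, and $A\subseteq M$ is a small algebraically closed model of $\VFA$.

\begin{lem}\label{resstep}
Suppose that $A$ is transformally Henselian. Let $N$ be an algebraically closed, transformally Henselian extension of $A$, and let $\alpha\in k_N$. Then there is a small algebraically closed $A\subseteq A_1\subseteq N$, with $\alpha\in k_{A_1}$, that embeds in $M$ over $A$.
\end{lem}

\begin{proof}
Extend a field of representatives $k$ of $A$ to fields of representatives of $N$ and $M$. Inside the first, let $l=k\gen\alpha^a$. It embeds over $k$ in the second, by Fact \ref{difffacts}(1). By Proposition \ref{residual}, $A_1=(Al)^a$ works.
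\end{proof}

\begin{prop}\label{talg}
If $b$ is transformally algebraic over $A$, then $B=A\gen b^a$ embeds in $M$ over $A$.
\end{prop}

\begin{proof}
Let $f$ be a nonzero difference polynomial over $A$ with $f(b)=0$. Let $S\subseteq\tG_A$ be the finite set of points where two of the lines $\gamma\mapsto vf_\mu(b)+\mu\gamma$ cross.

Consider pairs $(A',N)$, where $A\subseteq A'\prec M$ is small and $N\models\TV$ is a common extension of $A'$ and $B$ over $A$. Pairs exist by Theorem \ref{amalg}. If $b\in A'$ for some pair, then $B\subseteq A'$ and we are done. So suppose this never happens. For each pair, Corollary \ref{best} gives $b=a+tu$, with $a,t\in A'$ and $u$ a unit whose residue $\bar u$ is outside $k_{A'}$. Thus $\gamma=vt$ is the largest value of $v(b-y)$ for $y\in A'$.

We claim that $\gamma\in S$. The polynomial
\[
f(a+tx)=\sum_{\mu>0}f_\mu(b)\,t^\mu(x-u)^\mu
\]
has coefficients in $A'$. If $\gamma\notin S$, a single term on the right dominates. Dividing by a suitable element of $A'$ and reducing, we get a nonconstant polynomial $\lambda(x-\bar u)^\mu$ over $k_{A'}$. It has a root in $k_{A'}\models\ACFA$, and that root can only be $\bar u$. This contradiction proves the claim.

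Choose a pair for which $\gamma\in S$ is largest. By Lemma \ref{resstep}, we may identify some algebraically closed $A'\subseteq A_1\subseteq N$, with $\bar u\in k_{A_1}$, with a small subfield of $M$. Some $y\in A_1$ satisfies $v(b-y)>\gamma$. Take a small $A''\prec M$ containing $A_1$, and amalgamate it with $A_1\gen b^a$ over $A_1$. This gives a pair with larger $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Enlarge $B$ so that it satisfies the hypotheses of Lemma \ref{roots}, and take $M$ to be $|B|^+$-saturated. By Zorn's lemma we may assume that the embedding of $A$ in $M$ extends to no larger algebraically closed difference subfield of $B$. We show that $A=B$.

By Proposition \ref{talg}, $A$ is transformally algebraically closed in $B$. Hence $A$ is transformally Henselian, its additive operators are onto, and $\Gamma_A=\tG_A$ by the last assertion of Lemma \ref{roots}. By Lemma \ref{resstep}, $k_A=k_B$.

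Suppose that a pseudo-Cauchy sequence in $A$ has no limit in $A$. It has a limit $c\in B$, and by saturation a limit $c'\in M$. By Propositions \ref{stable} and \ref{generic}(1), the map $c\mapsto c'$ extends to an embedding of $A\gen c^a$ over $A$. This contradicts maximality. So $A$ is spherically complete.

Suppose that $c\in B^\times$ has $vc\notin\Gamma_A$. Choose $c'\in M$ whose value realizes the same cut over $\Gamma_A$. Proposition \ref{generic}(2) gives the same contradiction. Thus $B$ is an immediate extension of the spherically complete field $A$, and $A=B$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Model Completeness and Completions}
The existence of extensions was noted after Lemma \ref{roots}. Models of $\TV$ are algebraically closed by Corollary \ref{best}. So Theorem \ref{embed}, with $A=M$, shows that they are existentially closed. Robinson's test gives (1).

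If $M_1,M_2\models\TV$ contain an algebraically closed $F$, then $M_1$ embeds over $F$ in an elementary extension of $M_2$. The embedding is elementary by (1). This gives (2). In particular, isomorphisms between algebraically closed difference subfields of models of $\TV$ are elementary maps.

\subsubsection*{The Residue Field and the Value Group}
Let $M\models\TV$ be sufficiently saturated. By Lemma \ref{enlarge} and Theorem \ref{embed}, any given finite set of parameters lies in a small spherically complete $A\prec M$. Identify $k_A\subseteq k_M$ with fields of representatives.

Let $\alpha,\alpha'$ be tuples from $k_M$ with the same type over $k_A$ in the difference field. Let $\gamma,\gamma'$ be tuples from $\Gamma_M$ with the same type over $\Gamma_A$ in the ordered module. Choose $c$ in $M$ so that $vc$ is a maximal subtuple of $\gamma$ linearly independent over $\Gamma_A$, and choose $c'$ correspondingly for $\gamma'$. Proposition \ref{generic}(2) gives an isomorphism $A\gen c^a\to A\gen{c'}^a$ over $A$ taking $c$ to $c'$. Both fields have $k_A$ as a field of representatives. We also have an isomorphism $k_A\gen\alpha^a\to k_A\gen{\alpha'}^a$ over $k_A$ taking $\alpha$ to $\alpha'$. By Proposition \ref{residual}, the two extend to an isomorphism
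\[
A\gen{c,\alpha}^a\to A\gen{c',\alpha'}^a,
\]
which is elementary by (2). So $(\alpha,\gamma)$ and $(\alpha',\gamma')$ have the same type over $A$. By compactness, each $A$-definable subset of $k^n\times\Gamma^m$ is a finite union of products of the stated kind. The existence of the parameters in such a decomposition is a first order statement, so it passes to every model.

Now suppose only that the types agree over $\varnothing$. Then $\alpha\mapsto\alpha'$ extends to an isomorphism $l\to l'$ of algebraically closed difference subfields of $k_M$. These fields are trivially valued, hence spherically complete. Choose $c,c'$ as before, with $0$ in place of $\Gamma_A$. Proposition \ref{generic}(2) extends the isomorphism to an elementary map $l\gen c^a\to l'\gen{c'}^a$. Compactness gives the version without parameters, and (3) follows.

\subsubsection*{Algebraic Closure}
Roots of ordinary polynomials are algebraic over their coefficients, and Hensel lifts are unique. This gives one direction of (4).

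Conversely, let $F\subseteq M$ be algebraically closed and transformally Henselian, and suppose that some element outside $F$ has finitely many conjugates over $F$. Taking symmetric functions of the conjugates, we find $b\notin F$ definable over $F$. It is definable over a finitely generated difference subfield. Let $A$ be the relative transformal algebraic closure of that subfield in $F$. Then $A$ is algebraically closed, transformally Henselian and of finite height.

Put $B=A\gen b^a$. Any extension $N$ of $B$ embeds over $B$ in an elementary extension of $M$. So by (2), every embedding $j\colon B\to N$ over $A$ fixes $b$, and hence has image $B$. If $b$ is transformally algebraic over $A$, this contradicts Theorem \ref{amalg}(2).

Suppose then that $b$ is transformally transcendental over $A$. Give $B$ the trivial valuation. By Lemma \ref{enlarge}, it has an algebraically closed, nontrivially valued extension $(N,w)$ with residue field $B$. Composing $w$ with $v$ makes $N$ an extension of $(B,v)$. Take $\varepsilon\neq0$ with $w\varepsilon>0$. The $w$-residue of $b+\varepsilon$ is $b$, so $w$ is trivial on $A\gen{b+\varepsilon}^a$, and the residue map is an isomorphism from this field onto $B$. Its inverse is an embedding $j$ over $A$ with $j(b)=b+\varepsilon$. This contradiction proves (4). \qed

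\begin{thebibliography}{99}
\bibitem{Azg} S.~Azgin (Durhan), \emph{Valued fields with contractive automorphism and Kaplansky fields}, J. Algebra 324 (2010).
\bibitem{Bab} A.~E. Babbitt, Jr., \emph{Finitely generated pathological extensions of difference fields}, Trans. Amer. Math. Soc. 102 (1962).
\bibitem{Baur} W.~Baur, \emph{Die Theorie der Paare reell abgeschlossener K\"orper}, in Logic and Algorithmic, Monogr. Enseign. Math. 30, 1982.
\bibitem{BY} I.~Ben Yaacov, \emph{Tensor products of valued fields}, Bull. Lond. Math. Soc. 47 (2015).
\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{DGM} J.~Dobrowolski, F.~Gallinaro and R.~Mennuni, \emph{Automorphisms of valued fields: amalgamation and existential closedness}, arXiv:2510.06021.
\bibitem{DHa} Y.~Dor and Y.~Halevi, \emph{Contracting endomorphisms of valued fields}, arXiv:2305.18963.
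\bibitem{DH} Y.~Dor and E.~Hrushovski, \emph{Specialization of difference equations and high Frobenius powers}, arXiv:2212.05366.
\bibitem{EP} A.~J. Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.
\bibitem{HHM} D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Stable Domination and Independence in Algebraically Closed Valued Fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.
\bibitem{Hru} E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.
\bibitem{Kap} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942).
\bibitem{Kuh} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{Poi} J.~Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France 141 (2013).
\bibitem{Ram} S.~Ramello, \emph{Model theory of valued fields with an endomorphism}, arXiv:2407.05043.
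\bibitem{Rob} A.~Robinson, \emph{Complete Theories}, North-Holland, 1956.
\end{thebibliography}

\end{document}
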